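# Real nodes and the homotopy type of moduli spaces of Klein surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun found graph models for two partial compactifications of the moduli space of Klein surfaces, both of which allow only boundary nodes. We extend both models to surfaces with arbitrary real nodes. When there is a real marked point, this covers the real Deligne–Mumford space outside a set of codimension two. We show that the space of stable real curves with only real nodes is aspherical in every genus, as is Braun's space of admissible curves, whereas the full compactification is never aspherical in genus at least two. We also show that the fundamental group of Braun's space is a virtual duality group, and we compute the orbifold Euler characteristics of the graph models.

## 1. Introduction

This paper concerns the topology of moduli spaces of stable real algebraic curves, or equivalently of nodal Klein surfaces.

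**Notation.** We fix $g,n,l\ge 0$ with $2g-2+n+2l>0$, put $d=3g-3+n+2l$, and often omit the indices. Orbifolds need not be effective. As in [Co], homotopy groups and homotopy equivalences of orbispaces refer to the weak homotopy types of their classifying spaces.

### 1.1. Partial compactifications

Let $\overline{\mathcal R}_{g,n,l}$ be the compact $d$-dimensional moduli orbifold of stable real curves of genus $g$ with $n$ real marked points and $l$ conjugate pairs of marked points. A real node is either *split*, with two real branches, or *isolated*, with two conjugate branches. Consider the open subspaces
$$\mathcal A\subset\mathcal R^+\subset\mathcal R\subset\overline{\mathcal R}.$$
A curve lies in $\mathcal R$ if all its nodes are real, in $\mathcal R^+$ if it also has a smooth real point, and in $\mathcal A$ if in addition all its nodes are split. The complement of $\mathcal R$ has codimension two, and $\mathcal R^+=\mathcal R$ when $n\ge1$.

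Building on Costello's work on bordered Riemann surfaces [Co], Braun [Br] proved that the space $\mathcal A_{g,n,0}$ of *admissible* curves is homotopy equivalent to its subspace of Klein surfaces glued from discs. (For $n=0$ it is implicit there that curves without real points are omitted.) He proved the same for a second space $\overline{\mathcal K}$, in which the marked points are oriented and each node carries a choice of smoothing direction. Neither space allows a boundary circle or a crosscap to shrink to a point, so a locus of codimension one is missing.

Much more is known in genus zero. Davis, Januszkiewicz and Scott [DJS] showed that $\overline{\mathcal R}_{0,n,0}$ is aspherical, and its fundamental group is the pure cactus group. Khoroshkin and Willwacher [KW] determined its rational homotopy type. Conjugate marked points in genus zero are studied in [Ce, IKLPR].

In higher genus, the other results known to us concern one topological type of curve at a time. Pieloch [Pi] proved that the mapping class groups of smooth real curves are virtual duality groups, extending a theorem of Harer [Har]. Their Euler characteristics were found in [GHJ] and refined in [CGGO].

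### 1.2. Outline and main results

Let $E\subset\mathcal R^+$ be the locus of Klein surfaces glued at split nodes from discs, once punctured discs, annuli and Möbius bands, each with its real marked points and split nodes on exactly one boundary circle (Definition 4.1). Let $\widehat{\mathcal R}$ be the space of curves in $\mathcal R^+$ with oriented real marked points and a smoothing direction at each split node, and let $\widehat E\subset\widehat{\mathcal R}$ be the preimage of $E$. For $l=0$, Braun's $\overline{\mathcal K}$ is the part of $\widehat{\mathcal R}$ lying over $\mathcal A$. Our first result extends both halves of his theorem.

**Theorem A.**
- *The inclusion $E_{g,n,l}\hookrightarrow\mathcal R^+_{g,n,l}$ is a homotopy equivalence.*
- *The inclusion $\widehat E_{g,n,l}\hookrightarrow\widehat{\mathcal R}_{g,n,l}$ is a homotopy equivalence.*

*For $l=0$ these are equivalences of modular operads. The space $E$ is compact and decomposes into orbi-cells labelled by graphs.*

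We then identify the homotopy types, which carries the theorem of [DJS] to every genus.

**Theorem B.**
- *The universal covers of $\mathcal R_{g,n,l}$ and $\mathcal A_{g,n,l}$ are contractible manifolds, and $\pi_1\mathcal A\to\pi_1\mathcal R$ is injective.*
- *Both groups act cocompactly on CAT(0) cube complexes, with mapping class groups of Klein surfaces as vertex stabilisers.*
- *If $g\ge2$ then $\pi_2(\overline{\mathcal R}_{g,n,l})\ne0$.*

**Theorem C.** *The group $\pi_1\mathcal A_{g,n,l}$ is a virtual duality group. Its virtual cohomological dimension is $2g-3+n$ if $l=0$, and $2g-2+n+l$ if $l\ge1$.*

For $l=0$ this number is the dimension of Braun's model, which is therefore as small as possible. From the graph models we also obtain all the orbifold Euler characteristics. For example, if $g\ge2$ and $B_g(x)$ is the Bernoulli polynomial, then
$$\chi(\mathcal A_{g,0,0})=\frac{4^{g-1}B_g(1/2)}{g(g-1)},\qquad \chi(\mathcal R^+_{g,0,0})=\frac{4^{g-1}B_g(3/4)}{g(g-1)}.\tag{1}$$

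Section 2 sets up a real version of the Charney–Lee category [CL]. Section 3 proves Theorem B. The idea of applying Gromov's criterion to a dual cube complex comes from [DJS], but our chambers have infinite symmetry groups and so we need complexes of groups. Section 4 proves Theorem A. As in [Har, Co] we remove strata inductively, using Hatcher's theorem on arc complexes. Section 5 proves Theorem C, and Section 6 describes the graph complexes and their Euler characteristics.

## 2. Symmetric surfaces with real nodes

### 2.1. Informal discussion

A real node has a real smoothing parameter, so the curves having that node form a wall with two sides. Near a curve with $k$ real nodes there are $2^k$ chambers, arranged like the vertices of a cube. The walls of one chamber correspond to invariant simple closed curves, and several walls meet exactly when the curves are pairwise disjoint. This is Gromov's condition for non-positive curvature. The purpose of this section is to make these two observations precise.

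### 2.2. Nodes and pieces

**Definition 2.1.** A *symmetric surface* is a stable marked nodal Riemann surface $X$ of arithmetic genus $g$ with an antiholomorphic involution $\sigma$. The marked points consist of $n$ labelled fixed points and $l$ labelled unordered pairs $\{p,\sigma p\}$ with $p\ne\sigma p$.

In local coordinates $xy=0$, the involution is $(x,y)\mapsto(\bar x,\bar y)$ at a split node and $(x,y)\mapsto(\bar y,\bar x)$ at an isolated node. In both cases the symmetric smoothings are $xy=t$ with $t\in\mathbb R$. At an isolated node the quotient surface gains a boundary circle for $t>0$ and a crosscap for $t<0$.

Let $X\in\mathcal R^+$. Every component $Y$ of its normalisation has a fixed point. Otherwise $Y$ would carry only branches of isolated nodes, so $Y\cup\sigma Y$ would be the whole normalisation and $X$ would have no smooth real point.

**Definition 2.2.** The *pieces* of $X\in\mathcal R^+$ are the quotients by $\sigma$ of the components of its normalisation. They are compact connected surfaces with non-empty boundary. Real marked points and branches of split nodes give *special points* on the boundary. Conjugate pairs and isolated nodes give special points in the interior.

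### 2.3. Deformations

We first ignore the involution. A *deformation* $f\colon X'\to X$ of stable surfaces is a continuous surjection respecting the marked points, such that the preimage of each node is a node or a simple closed curve, and such that $f$ is an orientation preserving homeomorphism over the complement of the nodes. Deformations are always taken up to isotopy. We recall the following facts from Bers [Be] and Hubbard and Koch [HK, §§2, 6, 7, 10].

- **(D1)** Two deformations out of $X$ which collapse isotopic curve systems differ by a unique isotopy class of homeomorphisms of their targets.
- **(D2)** A pair $(Y,f)$, where $f\colon Y\to X$ is a deformation, has no non-trivial holomorphic automorphism. The isomorphism classes of such pairs form a complex manifold $\mathcal U_X$, which is étale over the Deligne–Mumford orbifold.
- **(D3)** Complete the set $N$ of nodes of $X$ to a pants decomposition. The Fenchel–Nielsen coordinates $(\ell_j,\theta_j)$ give a homeomorphism
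$$\mathcal U_X\cong\mathbb C^N\times(\mathbb R_{>0}\times\mathbb R)^{d-|N|},$$
in which the coordinate belonging to $j\in N$ is $z_j=\ell_je^{i\theta_j}$. Each twist $\theta_j$ is well defined up to an additive constant and changes sign when the orientation is reversed.

**Definition 2.3.** The category $\mathsf C$ has as objects the symmetric surfaces in $\mathcal R$. Its morphisms are the deformations which commute with the involutions up to isotopy.

There are finitely many isomorphism classes of objects, one for each topological type.

For an object $X$, let $U_X\subset\mathcal U_X$ be the fixed locus of $(Y,f)\mapsto(\overline Y,\sigma f)$. By (D2), at a point of $U_X$ there is a unique antiholomorphic involution of $Y$ compatible with $f$. It fixes the nodes of $Y$, since these inject into the nodes of $X$. Thus $U_X$ consists of the morphisms $Y\to X$ of $\mathsf C$, up to holomorphic isomorphism of $Y$, and $U_X\to\mathcal R$ is étale.

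**Lemma 2.4.** *There is a homeomorphism $(z,w)\colon U_X\to\mathbb R^N\times\mathbb R^{d-|N|}$ with the following properties.*
- *We have $z_j(Y,f)=0$ if and only if $f^{-1}(j)$ is a node.*
- *For a morphism $f\colon X'\to X$, the map $f_*\colon U_{X'}\to U_X$ is a homeomorphism onto the set where $z_j$ has the sign of $z_j(X',f)$, for every $j$ with $z_j(X',f)\ne0$.*

*Proof.* Choose a $\sigma$-invariant pants decomposition ([BS], [Liu, §4]). By (D3) the involution permutes the lengths and replaces $\theta_j$ by $c_j-\theta_{\sigma j}$, for constants $c_j=c_{\sigma j}$. After shifting the twists we may take $c_j=0$.

The fixed locus is now explicit. Each node contributes $z_j\in\mathbb R$. Each other invariant curve contributes its length, and its twist is constant. Each pair of exchanged curves contributes one length and one twist. This gives the homeomorphism and the first property.

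For the second, pull the pants decomposition back along $f$. Then $f_*$ is $(\ell_j,\theta_j)\mapsto\ell_je^{i\theta_j}$ for the collapsed curves and is the identity in the other coordinates. Each collapsed curve is invariant, because its image is a real node. So on $U_{X'}$ its twist is constant while its length ranges over $\mathbb R_{>0}$. ∎

**Definition 2.5.** Let $L_X$ be the simplicial complex whose vertices are the $\sigma$-invariant simple closed geodesics in the complement of the nodes and marked points of $X$, and whose simplices are the sets of pairwise disjoint geodesics. It is a flag complex by definition.

**Proposition 2.6.** *Let $X$ be an object of $\mathsf C$ with set of nodes $N$.*
- *The category $\mathsf C/X$ is equivalent to the poset of non-empty faces of $[-1,1]^N$.*
- *The category $X/\mathsf C$ is equivalent to the poset of simplices of $L_X$, including the empty one.*

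*In particular every morphism of $\mathsf C$ is both a monomorphism and an epimorphism.*

*Proof.* Send $(Y,f)$ to the face whose centre is the vector of signs of $z(Y,f)$. By (D2), morphisms $(Y,f)\to(Y',f')$ correspond bijectively to preimages of the point $(Y,f)$ under $f'_*$. The first part now follows from Lemma 2.4.

A morphism out of $X$ collapses curves which are each invariant up to isotopy, so their geodesic representatives form a simplex of $L_X$. Every simplex occurs: collapse it and choose a symmetric complex structure on the result. If $f$ and $f'$ collapse the same simplex, then $f'=hf$ for a unique $h$ by (D1). Since $\sigma h\sigma$ has the same property, $h$ is a morphism of $\mathsf C$. The same argument applies to further collapses, which gives the second part. ∎

The involution acts on an invariant geodesic as a reflection, a half turn or the identity. Hence for $X\in\mathcal R^+$ the complex $L_X$ is the join of complexes $L(S)$, one for each piece $S$. The vertices of $L(S)$ are, respectively, the isotopy classes of:

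1. *essential arcs*, meaning properly embedded arcs which miss the special points and do not cut off a disc with no interior special point and at most one boundary special point;
2. one-sided simple closed curves;
3. boundary circles without special points.

Collapsing an arc gives a split node, and collapsing either kind of closed curve gives an isolated node. We write $A(S)\subset L(S)$ for the full subcomplex spanned by the arcs. Closely related complexes appear in [DP, Pi].

**Lemma 2.7.** *The spaces $\mathcal A$ and $\mathcal R$, and hence the category $\mathsf C$, are connected.*

*Proof.* Collapsing a maximal system of arcs joins any point of $\mathcal A$ to a surface whose pieces have no essential arcs. Such a piece is a disc with three boundary special points, or a disc with one special point of each kind. The surface is therefore determined by a trivalent graph of genus $g$ with $n+l$ labelled ends. Any two such graphs are related by Whitehead moves [HT], and each move is realised inside a copy of the circle $\overline{\mathcal R}_{0,4,0}$. So $\mathcal A$ is connected.

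A smooth surface outside $\mathcal A$ has a closed non-orientable quotient. Collapsing a one-sided curve and reopening the node with the opposite sign leads into $\mathcal A$. ∎

## 3. The universal cover

In this section we prove Theorem B. We use two results from Bridson and Haefliger [BH].

- *Gromov's criterion* (II.5.20, with II.4.1). A finite dimensional cube complex is locally CAT(0) if its vertex links are flag complexes. If it is also simply connected then it is CAT(0).
- *Developability* (III.$\mathcal C$.4.17, with III.$\mathcal C$.2.15). Suppose that a complex of groups over a finite connected piecewise Euclidean complex has locally CAT(0) local developments. Then it has a morphism to a group which is injective on all the local groups.

The following proposition is in the spirit of Igusa's cubical categories [Ig], except that our objects have automorphisms.

**Proposition 3.1.** *The universal covering category $\widetilde{\mathsf C}$ of $\mathsf C$ is equivalent to the poset $P$ of cubes of a CAT(0) cube complex $Q$.*

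*Proof.* A *chain* is a diagram $c=(X_0\to\dots\to X_p)$ of non-invertible morphisms. The number of nodes strictly increases along a chain. Let $\mathsf{Ch}$ be the category in which a morphism $c\to c'$ is an isomorphism from a subchain of $c$ to $c'$.

The isomorphism classes of chains are the simplices of a finite connected $\Delta$-complex. By Proposition 2.6 a chain is a flag of faces of the cube of $X_p$. We give its simplex the corresponding shape in the barycentric subdivision of that cube.

Restriction of automorphisms to a subchain is injective, since all morphisms are monomorphisms and epimorphisms. Choose a representative of each class of chains, and identify each of its subchains with the relevant representative. This makes the groups $\operatorname{Aut}(c)$ into a complex of groups, whose associated category is a skeleton of $\mathsf{Ch}$.

The local development at $c$ is built from the isomorphism classes of chains containing $c$, where isomorphisms must be the identity on $c$. For $c=(X)$ such a class is a flag in $\mathsf C/X$ together with a flag in $X/\mathsf C$. The local development is therefore a neighbourhood of the origin in
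$$[-1,1]^N\times\bigcup_{\tau\in L_X}[0,2]^\tau ,$$
which is locally CAT(0) because $L_X$ is flag. For a longer chain the local development is an open subset of the space just displayed for $X=X_0$.

By developability there is a functor $\phi$ from $\mathsf{Ch}$ to a group which is injective on automorphism groups. For an isomorphism $f$ of $\mathsf C$ put $\psi(f)=\phi(f)$. For a non-invertible $f\colon X_0\to X_1$ put
$$\psi(f)=\phi\big((f)\to(X_1)\big)\,\phi\big((f)\to(X_0)\big)^{-1}.$$
Then $\psi$ is a functor on $\mathsf C$. For two non-invertible morphisms this follows by applying $\phi$ to the faces of the chain that they form. When just one is invertible it follows from the isomorphisms of chains $(f)\cong(hf)$ and $(fh)\cong(f)$.

Since $\psi$ is injective on automorphism groups, each map $\operatorname{Aut}_{\mathsf C}(X)\to\pi_1\mathsf C$ is injective. So the objects of $\widetilde{\mathsf C}$ have no non-trivial automorphisms.

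Passing to a covering does not change the categories over and under an object. The classifying space $Q$ of a skeleton of $\widetilde{\mathsf C}$ is therefore a barycentrically subdivided cube complex, with one cube for each object and with vertex links $L_X$. It is simply connected, and hence CAT(0). Cubes of a CAT(0) cube complex are embedded, so there is at most one morphism between any two objects of $\widetilde{\mathsf C}$. ∎

Put $J=\pi_1\mathsf C$. This group acts on $Q$ with finitely many orbits of cubes, and a cube over $X$ has stabiliser $\operatorname{Aut}_{\mathsf C}(X)$. A mapping class commuting with $\sigma$ has an equivariant representative, unique up to equivariant isotopy [MS]. So for smooth $X$ the stabiliser is the mapping class group of the marked surface $X/\sigma$.

**Proposition 3.2.** *There are a $d$-manifold $T$ with $\mathcal R\cong[T/J]$ and an equivariant map $\kappa\colon T\to P$ recording the topological type. For every subset $P'\subset P$, the space $T(P')=\kappa^{-1}(P')$ is weakly equivalent to the order complex $|P'|$, naturally in $P'$.*

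*Proof.* Attach to each $Y\in\mathcal R$ the $J$-torsor of objects of $\widetilde{\mathsf C}$ over $Y$. Over the chart $U_X$ we trivialise these torsors by lifting the morphisms $f\colon Y\to X$. The transition maps between charts are the maps $f_*$, and lifting respects composition, so the trivialisations are compatible. We obtain a $J$-covering $T\to\mathcal R$.

A holomorphic automorphism of $Y$ fixing a point of the fibre is trivial in $\mathsf C$ by Proposition 3.1, and so is the identity by (D2). Hence $T$ is a manifold. Let $\kappa$ send an object of $\widetilde{\mathsf C}$ to its cube.

An object over $X$ with cube $q$ determines an étale lift $U_X\to T$ with image $T(P_{\le q})$. The lift is injective because $\widetilde{\mathsf C}$ is equivalent to a poset. So $\kappa$ is continuous when the open sets of $P$ are the downward closed sets.

For $q\in P'$, Lemma 2.4 identifies $T(P'_{\le q})$ with the product of $\mathbb R^{d-|N|}$ and a subset of $\mathbb R^N$ which contains $0$ and is defined by sign conditions. This is contractible. By McCord [McC, Theorems 6 and 2], a continuous map to a poset with contractible preimages of all principal downward closed sets is a weak equivalence, and there is a natural weak equivalence $|P'|\to P'$. ∎

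*Proof of Theorem B.* Taking $P'=P$ gives $T\simeq Q$. So $T$ is contractible and $J=\pi_1\mathcal R$.

The cubes over $\mathcal A$ form a subcomplex of $Q$ whose vertex links are the full subcomplexes $A(S)\subset L(S)$. A component $Q_A$ of this subcomplex is locally convex, hence convex and CAT(0) [BH, II.4.14]. The corresponding open set $T_A\subset T$ is therefore a contractible covering of $\mathcal A$, and $\pi_1\mathcal A$ is the stabiliser of $Q_A$ in $J$. This proves the first two parts.

Now let $g\ge2$. Fix a smooth symmetric surface $R$ of genus $g-2$ with the required marked points and one further pair $\{p,\sigma p\}$. Attaching $Y$ at $p$ and $\overline Y$ at $\sigma p$ defines a map
$$\gamma\colon\overline{\mathcal M}_{1,1}(\mathbb C)\to\overline{\mathcal R}.$$
If $(g,n,l)=(2,0,0)$ then $R$ is unstable, and we attach $Y$ directly to $\overline Y$ instead.

Let $\mathbb E$ be the real vector bundle on $\overline{\mathcal R}$ with fibre $H^0(X,\omega_X)^\sigma$. The attaching nodes are separating, so $\gamma^*\mathbb E$ is the sum of a trivial bundle and the real plane bundle underlying the Hodge line bundle $\lambda$.

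The Weierstrass form gives $\overline{\mathcal M}_{1,1}(\mathbb C)=[(\mathbb C^2\setminus0)/\mathbb C^*]$ with weights $4$ and $6$, and $\lambda$ comes from a character of weight $\pm1$. Up to homotopy the classifying space is an $S^3$-bundle over $\mathbb{CP}^\infty$, so it receives a map from $S^2$ on which $\lambda$ has degree one. Then $w_2(\mathbb E)$ is non-zero on the composite $S^2\to\overline{\mathcal R}$, which is therefore not null-homotopic. ∎

## 4. Elementary surfaces

We now turn to the graph models. We describe the pieces which will serve as vertices, and then show that every other stratum can be removed.

**Definition 4.1.** A piece is *elementary* if exactly one of its boundary circles contains special points and the complement of its interior special points has non-negative Euler characteristic. It is then a disc with at most one interior special point, or an annulus or Möbius band with none.

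Let $E\subset\mathcal R^+$ be the locus where all pieces are elementary. Let $D\subset E\cap\mathcal A$ be the locus where all pieces are moreover discs.

For $l=0$ the space $D$ is Braun's model. The compactified moduli spaces of the orientable elementary pieces are associahedra, cyclohedra and halohedra [DHV]. The Möbius band is treated in [DP, Wi].

**Lemma 4.2.** *The subspaces $E$ and $D$ are closed in $\overline{\mathcal R}$, and hence compact.*

*Proof.* A degeneration which creates a conjugate pair of nodes collapses a two-sided simple closed geodesic in the interior of a piece. An elementary piece has no such geodesic. Indeed each two-sided simple closed curve in it bounds a disc with at most one special point, or bounds a Möbius band, or is parallel to a boundary circle without special points.

It remains to consider the vertices of $L(S)$. An essential arc either cuts off a disc without interior special points, or cuts an annulus or Möbius band open into a disc. Collapsing a closed curve turns an annulus or Möbius band into a disc with one interior special point. So every degeneration of a surface in $E$ lies in $E$, and similarly for $D$. ∎

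We use the following theorem of Hatcher [Hat]. Let $\Sigma$ be a compact connected surface and $V\subset\Sigma$ a finite non-empty set. Consider the complex of isotopy classes of arcs with endpoints in $V$ which do not cut off a disc meeting $V$ only in those endpoints. If this complex is non-empty then it is contractible, unless $\Sigma$ is a disc or annulus and $V$ lies in one boundary circle. Orientability is not required (compare [Wa]).

Given a piece $S$, let $L^+(S)\subset L(S)$ consist of the simplices which do not contain every boundary circle of $S$. It equals $L(S)$ if $S$ has a boundary special point.

**Proposition 4.3.** *Let $S$ be a piece.*
- *The complex $A(S)$ is contractible unless $S$ is a disc with at most one interior special point.*
- *The complex $L^+(S)$ is contractible unless $S$ is elementary.*

*Proof.* Form $\Sigma$ by blowing up each boundary special point of $S$ to an interval and each interior special point to a circle, and collapsing each component of the original boundary minus its special points to a point. Let $V$ be the set of these last points. Then $A(S)$ is Hatcher's complex, and his exceptions are discs with at most one interior special point. Any other piece has an essential arc: a non-separating arc if $S$ is not a disc, and an arc separating two interior special points otherwise. This proves the first part.

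Now suppose $S$ is not elementary. Let $\tau$ be a possibly empty simplex of $L^+(S)$ consisting of closed curves, and let $S_\tau$ be obtained by collapsing each of them to an interior special point. Then $S_\tau$ is connected and stable, and has non-empty boundary. Neither of the two quantities in Definition 4.1 has changed, so $S_\tau$ is not elementary. A stable disc with at most one interior special point is elementary, so $A(S_\tau)$ is contractible by the first part.

Let $F_j\subset L^+(S)$ consist of the simplices with at most $j$ closed curves. Then $F_0=A(S)$ is contractible. We obtain $F_j$ from $F_{j-1}$ by attaching $\tau*A(S_\tau)$ along $\partial\tau*A(S_\tau)$, for each $\tau$ with $j$ vertices. Both joins are contractible, so the homotopy type does not change. ∎

We can now prove the homotopy equivalences in Theorem A. The last assertion below is Braun's theorem when $l=0$, and we need it for general $l$ in Section 5.

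**Theorem 4.4.** *The inclusions $E\hookrightarrow\mathcal R^+$, $\widehat E\hookrightarrow\widehat{\mathcal R}$ and $D\hookrightarrow\mathcal A$ are homotopy equivalences.*

*Proof.* Let $P^E\subset P^+$ be the sets of cubes over $E$ and $\mathcal R^+$. By Lemma 4.2 the set $P^E$ is upward closed.

If $q\in P^+$ lies over $X$, then $P^+_{>q}$ is the poset of non-empty simplices of the join of the complexes $L^+(S)$. Indeed, either every piece of $X$ has a boundary special point, and then all degenerations in $\mathcal R$ stay in $\mathcal R^+$, or there is a single piece and we must keep one of its boundary circles. So $|P^+_{>q}|$ is contractible for $q\notin P^E$ by Proposition 4.3.

Put $P_j=P^E\cup\{q\in P^+:\dim q\ge j\}$. Each element $q$ of $P_j\setminus P_{j+1}$ is minimal in $P_j$, and its link in $|P_j|$ is the contractible complex $|P^+_{>q}|$. Hence $|P_{j+1}|\to|P_j|$ is a homotopy equivalence. Since $P_0=P^+$ and $P_{d+1}=P^E$, Proposition 3.2 shows that $T(P^E)\to T(P^+)$ is a weak equivalence. Taking homotopy quotients by $J$ proves the first assertion.

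For the second assertion we may forget the orientations of the marked points, since they only define a finite covering. The resulting space is $[\widehat T/J]$, where $\widehat T$ is $T(P^+)$ cut along the walls of the split nodes. It is stratified by pairs $(q,s)$, where $q\in P^+$ and $s$ chooses a side at each split node. The open star of $(q,s)$ is the part of $U_X$ where $s_jz_j\ge0$ for all split nodes $j$, so the proof of Proposition 3.2 applies to this stratification. Under a degeneration the old split nodes keep their sides, and each new one receives the side from which it was reached. The poset above $(q,s)$ is therefore $P^+_{>q}$ again, and the same induction applies.

For the third assertion use the cubes over $D$ and $\mathcal A$. The links are then joins of the complexes $A(S)$, and we apply the first part of Proposition 4.3. ∎

Gluing two real marked points creates a split node. Orientations of the two points orient the tensor product of their real tangent lines, and so give a smoothing direction. For $l=0$ this makes $\mathcal R^+$ and $\widehat{\mathcal R}$ into modular operads. Gluing does not change the pieces, so $E$ and $\widehat E$ are suboperads. Together with Proposition 6.2 below, this proves Theorem A.

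## 5. Duality

In this section we prove Theorem C by computing the compactly supported cohomology of the universal cover of $D$.

Keep $Q_A$ and $T_A$ from Section 3. Let $\widetilde D\subset T_A$ be the preimage of $D$, which is closed and contractible by Lemma 4.2 and Theorem 4.4. Let $Q_\infty\subset Q_A$ be the subcomplex of cubes which do not lie over $D$. Put $r=g$ if $l=0$, and $r=g+l-1$ if $l\ge1$.

**Lemma 5.1.** *A subgroup $J'\subset\pi_1\mathcal A$ of finite index acts freely on $\widetilde D$.*

*Proof.* For $X\in\mathcal A$ let $X^\circ$ be $X/\sigma$ with its interior marked points removed. Smoothing a split node replaces a point of $X^\circ$ by an arc, so the groups $H_1(X^\circ;\mathbb Z)$ form a local system on $\mathcal A$. Let $J'$ be the kernel of its monodromy modulo $3$.

An element of $J'$ fixing a point of $\widetilde D$ is a holomorphic automorphism $a$ of some $X\in D$. It has finite order, so it acts trivially on $H_1(X^\circ;\mathbb Z)$ by Minkowski's lemma.

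Replace each unpunctured disc of $X^\circ$ by the cone on its special points and each punctured disc by its boundary circle, and attach a leg at each real marked point. This gives a graph $\Gamma$, equivariantly homotopy equivalent to $X^\circ$. It has a vertex of valence at least three, and its only univalent vertices are the ends of the legs. After subdivision, the fixed set of $a$ is a subgraph $F$ containing the legs. The Lefschetz formula gives $\chi(F)=\chi(\Gamma)$. On the other hand
$$\chi(\Gamma)-\chi(F)=\sum_{v\notin F}\Big(1-\frac{\operatorname{val}(v)}2\Big)-\frac m2,$$
where $m$ counts the half edges outside $F$ at vertices of $F$. No term is positive. If $F$ is empty then the sum is negative, and if $F$ is non-empty and proper then $m>0$. So $F=\Gamma$.

Thus $a$ fixes three boundary points of each unpunctured disc. It also fixes the puncture, a boundary point and the orientation of each punctured disc. Hence $a$ is the identity. ∎

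The next proof filters a cube complex by distance from a vertex, a device familiar from work on right angled groups such as [BM].

**Proposition 5.2.** *The group $H_k(Q_A,Q_\infty;\mathbb Z)$ is zero for $k\ne r$ and free abelian for $k=r$.*

*Proof.* Fix a vertex $v_0$ and measure distance in the $1$-skeleton. In a CAT(0) cube complex each cube has a unique vertex furthest from $v_0$. The edges at a vertex $v$ which lead towards $v_0$ span a cube $q_v$, and the cubes with furthest vertex $v$ are exactly the faces of $q_v$ containing $v$ (see [NR]).

Filter the cellular chains of $(Q_A,Q_\infty)$ by the distance of the furthest vertex. The associated graded complex is a direct sum of complexes $C_v$. Here $C_v$ is generated by the faces of $q_v$ which contain $v$ and lie over $D$. If $q_v\subset Q_\infty$ then $C_v=0$.

Otherwise $q_v$ lies over a surface in $D$. Let $G$ be its dual graph. Let $G_*$ be obtained by identifying the $l$ vertices which carry an interior marked point, so that $b_1(G_*)=r$. A face of $q_v$ containing $v$ is obtained by smoothing a set $F$ of edges of $G$ in the directions given by $v$. This joins the discs by strips along the edges in $F$. The result lies in $D$ exactly when $F$ is a forest with at most one marked vertex in each tree, that is, when $F$ is a forest in $G_*$.

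The differential of $C_v$ adds one edge to $F$, with the usual alternating signs. So $C_v$ is, up to regrading, the augmented cochain complex of the simplicial complex of forests in $G_*$. This is the independence complex of a matroid, so it is shellable, and its reduced cohomology is free and concentrated in the top degree [Bj]. In that degree $F$ is a spanning tree, and the corresponding face has dimension $b_1(G_*)=r$.

Each graded piece thus has free homology concentrated in degree $r$. The result follows from the long exact sequences of the filtration and passage to the union. ∎

*Proof of Theorem C.* By Lemmas 4.2 and 5.1, the quotient $\widetilde D/J'$ is a compact real analytic space. It is therefore a finite complex, and it is a $K(J',1)$. The manifold $T_A$ is contractible and hence orientable. Poincaré–Lefschetz duality and Proposition 3.2 give
$$H^i(J';\mathbb ZJ')\cong H^i_c(\widetilde D)\cong H_{d-i}(T_A,T_A\setminus\widetilde D)\cong H_{d-i}(Q_A,Q_\infty).$$
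By Proposition 5.2 this vanishes for $i\ne d-r$ and is free abelian for $i=d-r$. A group with a finite classifying space and this property is a duality group of dimension $d-r$ [BE]. Finally, $d-r$ is the number in the statement. ∎

**Remark 5.3.** A surface in $D$ has at least $b_1(G_*)=r$ nodes, so $\dim D\le d-r$. Theorem C shows that equality holds, and that no orbi-cell complex of smaller dimension is homotopy equivalent to $\mathcal A$.

## 6. The graph complexes

We finish by describing the models combinatorially and counting their cells.

**Definition 6.1.** A *decorated graph* is a connected graph with $n$ labelled legs and a cyclic order of the half edges at each vertex, in which each vertex has one of the following types. The marked vertices are labelled bijectively by $1,\dots,l$.

| Type | Piece | Valence | Degree |
|---|---|---|---|
| plain | disc | $k\ge3$ | $k-3$ |
| marked | disc with an interior marked point | $k\ge1$ | $k-1$ |
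| pinched | disc with an isolated node | $k\ge1$ | $k-1$ |
| annular | annulus | $k\ge1$ | $k$ |
| Möbius | Möbius band | $k\ge1$ | $k$ |

The *genus* of $G$ is $b_1(G)$ plus the number of vertices of the last three types. Its *degree* $|G|$ is the sum of the degrees of its vertices. An isomorphism is an isomorphism of graphs preserving types and labels, together with a sign at each vertex. It must preserve the cyclic order where the sign is positive and reverse it where the sign is negative.

The signs are extra data only at vertices of valence one or two. Graphs with only plain vertices are Braun's dianalytic ribbon graphs.

**Proposition 6.2.** *The strata of $E$ correspond to the isomorphism classes of decorated graphs of genus $g$. The stratum of $G$ is the orbi-cell $[\mathbb R^{|G|}/\operatorname{Aut}G]$. The strata of $D$ are those with only plain and marked vertices.*

*Proof.* Take a vertex for each piece and an edge for each split node, and read the cyclic orders from the boundary circles containing special points. By Lemma 2.4 and Proposition 3.2, the stratum of $X$ is $[\mathbb R^{d-|N|}/\operatorname{Aut}_{\mathsf C}X]$. Adding the dimensions of the moduli spaces of the pieces gives $d-|N|=|G|$.

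By [MS], isomorphisms in $\mathsf C$ are isotopy classes of homeomorphisms of the pieces which respect labels and nodes. For each elementary piece, a homeomorphism of the distinguished boundary circle extends over the piece, uniquely up to isotopy. (For the annulus, note that the other circle is free to rotate.) Isotopy classes of homeomorphisms of circles with special points are exactly the data in Definition 6.1. ∎

Let $\mathcal G_{g,n,l}$ be the rational vector space generated by isomorphism classes of pairs $(G,\mathrm{or})$, where $\mathrm{or}$ orients the cell of $G$, subject to $(G,-\mathrm{or})=-(G,\mathrm{or})$. The differential is the sum over the codimension one faces of the cell, with their boundary orientations. These faces are the vertices of $L_X$, and they are given by the following moves at a vertex $v$.

1. Move an interval of at least two consecutive half edges onto a new plain vertex joined to $v$. If $v$ is plain, at least two half edges must remain and complementary intervals count once. Otherwise the interval may contain all the half edges and start at any of them.
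2. Make an annular or Möbius vertex pinched.
3. Make an annular vertex plain, inserting both ends of a new loop into one gap of the cyclic order.
4. At a Möbius vertex choose an unordered pair of gaps, possibly equal, dividing the cyclic word as $\alpha\beta$. Replace $v$ by the plain vertex $\alpha\,e\,\beta^{\mathrm{rev}}e'$, where $e$ and $e'$ form a new loop.

**Corollary 6.3.** *There is an isomorphism $H_\bullet(\mathcal R^+_{g,n,l};\mathbb Q)\cong H_\bullet(\mathcal G_{g,n,l})$. For $n\ge1$ this is also the rational homology of the group $\pi_1\mathcal R_{g,n,l}$.*

*Proof.* Filter the compact space $E$ by the dimension of its orbi-cells. The first page of the spectral sequence in rational Borel–Moore homology is the single row $\mathcal G_{g,n,l}$. Now apply Theorems A and B. ∎

By the orbifold Euler characteristic of $\mathcal R^+$ or $\mathcal A$ we mean that of its compact model, namely $\sum(-1)^{|G|}/|\operatorname{Aut}G|$ taken over the cells of $E$ or $D$. For $\mathcal A$ this is the rational Euler characteristic of the group $\pi_1\mathcal A$. We evaluate it by the Feynman diagram method of Penner and Kontsevich, for which see [Ge].

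**Theorem 6.4.** *Let $\chi_{g,n,l}$ denote $\chi(\mathcal A_{g,n,l})$ if $\epsilon=0$ and $\chi(\mathcal R^+_{g,n,l})$ if $\epsilon=1$. Then the series*
$$W=1+t+\sum\chi_{g,n+1,l}\,\hbar^g\frac{t^n}{n!}\frac{u^l}{l!},$$
*summed over the stable types $(g,n+1,l)$, is the unique power series with constant term $1$ satisfying*
$$\hbar\,\partial_tW+W^2-2tW=1+u+(2-\epsilon)\hbar .$$
*For $n=l=0$ the Euler characteristics are given by* (1). *For $n=0$ and general $l$ they are the coefficients in the expansion of* (2) *below.*

*Proof.* For each type of vertex, the number of structures on $k$ labelled half edges, counted with weight $1/|\mathrm{Aut}|$, is $(k-1)!/2$. Put $y=1+x$. Plain vertices contribute
$$\sum_{k\ge3}\frac{(-1)^{k-3}x^k}{2k}=\frac12\Big(\log y-x+\frac{x^2}2\Big).$$
Marked and pinched vertices each contribute $\frac12\log y$. Annular and Möbius vertices each contribute $-\frac12\log y$. Adding the quadratic term $-x^2/2$ and a source $tx$ for the legs gives the action
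$$\Phi=\frac1\hbar\Big(\frac{1+u-\epsilon\hbar}{2}\log y-\frac{y^2-1}{4}+t(y-1)\Big).$$
Let $Z=(2\pi\hbar)^{-1/2}\int e^{\Phi}\,dy$, taken as a formal Gaussian integral about $y=1$. Wick's theorem gives
$$\log Z=\frac{t^2}{2\hbar}+\sum\chi_{g,n,l}\,\hbar^{g-1}\frac{t^n}{n!}\frac{u^l}{l!}.$$
In terms of normalised expectations, $W=\langle y\rangle$ and $\hbar\,\partial_tW=\langle y^2\rangle-W^2$. The identity $\int\partial_y(ye^\Phi)\,dy=0$ reads
$$\langle y^2\rangle-2t\langle y\rangle=1+u+(2-\epsilon)\hbar,$$
which is the stated equation. It determines the coefficients of $W$ recursively in powers of $\hbar$.

Now put $t=0$, $z=1/4\hbar$ and $a=\frac12-\frac\epsilon4$. By Laplace's method, $Z$ is the asymptotic expansion as $z\to\infty$ of the same integral over $y>0$. The substitution $w=zy^2$ evaluates it, giving
$$\log Z\sim\log\frac{e^z\,\Gamma\big((1+u)z+a\big)}{\sqrt{2\pi}\;z^{(1+u)z+a-1/2}}.\tag{2}$$
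For $u=0$, Stirling's series turns this into
$$\sum_{g\ge2}\frac{(-1)^gB_g(a)}{g(g-1)}\,z^{1-g}.$$
Since $(-1)^gB_g(a)=B_g(1-a)$, this is (1). ∎

**Example 6.5.** At $\hbar=u=0$ we have $W=t+\sqrt{1+t^2}$, which gives the known value $\chi(\overline{\mathcal R}_{0,5,0})=-3$. In genus two without marked points, the cells of $D$ are the theta graph, the dumbbell and two roses. They give
$$\chi(\mathcal A_{2,0,0})=\tfrac1{12}+\tfrac18-\tfrac14-\tfrac18=-\tfrac16,$$
in agreement with (1).

## 7. Epilogue

We have not found a graph model for the full compactification $\overline{\mathcal R}$. Theorem B shows that conjugate pairs of nodes create higher homotopy, and such a model would have to account for the complex Deligne–Mumford spaces which appear as strata.

When $n=0$ there is also a gap between our results. The graph model is for $\mathcal R^+$, while asphericity is proved for $\mathcal R$ and $\mathcal A$. Finally, we do not know whether $\pi_1\mathcal R$ is always a virtual duality group. The proof of Proposition 5.2 depends on the forests of a graph forming a matroid, and we have no substitute for this once annuli and Möbius bands are allowed.
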